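\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Si{\mathbf{\Sigma}}
\newcommand\ep{\epsilon}
\newcommand\bd{\partial}
\newcommand\ZZ{\mathbb Z}
\newcommand\Ycal{\mathcal Y}
\newcommand\val{\operatorname{val}}
\numberwithin{equation}{section}

\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{exa}[equation]{Example.}

\begin{document}
\title{Co-ET0L pairs of groups:\\ layered graphs, cube complexes and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
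\subjclass[2020]{20F10, 68Q45, 20F65, 05C25}
\keywords{Pair of groups, co-word problem, ET0L language, indexed language,
Schreier graph, special cube complex, torsion problem}

\begin{abstract}
A pair $(G,K)$, consisting of a finitely generated group and a subgroup, is
co-ET0L if the words representing elements outside $K$ form an ET0L language.
Such languages are indexed. For trivial $K$, one speaks of a co-ET0L group.

We prove that every finitely generated virtually special group is co-ET0L.
This covers surface groups, Coxeter groups and hyperbolic $3$-manifold groups.
The pair $(G,K)$ is co-ET0L whenever $G$ is a cubulated hyperbolic group and
$K$ is quasiconvex. The tool is a class of graphs, called layered, that
extends the context-free graphs. Groups described by layered Schreier graphs
have decidable torsion problem, as do co-context-free groups. In contrast, we
construct a $3$-generated solvable co-ET0L group whose torsion problem is
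undecidable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a finitely generated group, $K$ is a subgroup, and
$\psi:\Si\to G$ is a \emph{semigroup presentation}: $\Si$ is a finite alphabet,
and the induced homomorphism $\psi:\Si^*\to G$ is onto. The \emph{co-word
problem} of the pair $(G,K)$ is the language
$$
L^c(G,K,\psi)=\{w\in\Si^*:\psi(w)\notin K\}\,.
$$

\begin{dfn}\label{def:co}
The pair $(G,K)$ is \emph{co-ET0L} if $L^c(G,K,\psi)$ is an ET0L language. The
group $G$ is \emph{co-ET0L} if the pair $(G,\{1_G\})$ is.
\end{dfn}

The choice of $\psi$ plays no role (Lemma \ref{lem:transfer}). We recall the
class of languages in question. A \emph{regular substitution} on a finite
alphabet assigns to each letter a regular language over that alphabet; it
extends to words by concatenation and to languages by union. Take a finite
alphabet containing $\Si$, a start symbol $S$ in it, finitely many regular
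substitutions, and a regular set $R$ of sequences of those substitutions. The
words over $\Si$ that lie in $\sigma_n(\cdots\sigma_1(S)\cdots)$ for some
$\sigma_1\cdots\sigma_n\in R$ form an \emph{ET0L language}. The usual
definition has finite substitutions and no control set $R$; it gives the same
class, see {\sc Asveld}~\cite{As}.

Context-free languages are ET0L, and ET0L languages are indexed. The class is
effectively closed under union and rational transductions, in particular under
inverse homomorphisms and intersection with regular languages \cite{RS}.
Finiteness is decidable \cite{Hay}. Finally, the set of all cyclic permutations
of the words of an ET0L language is ET0L \cite{BCEZ}.

By {\sc Muller and Schupp}~\cite{MS1} and {\sc Dunwoody}~\cite{Du}, only
virtually free groups have context-free word problem. Two ways of going further
have turned out to be closely related. {\sc Ceccherini-Silberstein and
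Woess}~\cite{CW} studied \emph{context-free pairs}, for which $\psi^{-1}(K)$ is
context-free, and showed that their Schreier graphs are context-free graphs in
the sense of \cite{MS2}. They also pointed to co-word problems of pairs as a
further subject. {\sc Holt, Rees, R\"over and Thomas}~\cite{HRRT} introduced
the \emph{co-context-free} groups. These include Thompson's group $V$, by
{\sc Lehnert and Schweitzer}~\cite{LS}. Recently, {\sc Bodart, D'Angeli, Perego
and Rodaro}~\cite{BDPR} proved that the finitely generated subgroups of $V$ are
the groups that act faithfully on a finite union of context-free Schreier
graphs; see also {\sc Jaspars}~\cite{Ja}. This already excludes $\ZZ^2*\ZZ$
\cite{BS}.

At the next level, {\sc Holt and R\"over}~\cite{HR} proved that the
Higman--Thompson groups and the bounded automata groups have indexed co-word
problem. {\sc Bishop and Elder}~\cite{BE} showed that the latter are co-ET0L.
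{\sc Al Kohli, Holt and Rees}~\cite{AHR} collected the known co-ET0L groups.
They arise from those two families and from virtually free groups by taking
subgroups, finite extensions, free and direct products, and wreath products
with virtually free top group.

Here we add the groups coming from special cube complexes, and we obtain
results for pairs.

\begin{itemize}
\item Every finitely generated group that virtually embeds in a graph product
of finitely generated subgroups of $V$ is co-ET0L. In particular, this holds
for all finitely generated virtually special groups
(Corollary \ref{cor:special}).
\item If a hyperbolic group $G$ acts properly and cocompactly on a CAT(0) cube
complex and $K$ is quasiconvex, then $(G,K)$ is co-ET0L
(Theorem \ref{thm:qc}).
\item If $G$ is the fundamental group of a closed hyperbolic manifold of
dimension $2$ or $3$, then $(G,K)$ is co-ET0L for every finitely generated $K$
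(Corollary \ref{cor:manifold}).
\item There is a $3$-generated solvable co-ET0L group in which it is
undecidable whether a given word has finite order (Theorem \ref{thm:torsion}).
\item A co-ET0L group can be infinite, simple and amenable
(Example \ref{exa:simple}). It can also have coNP-complete word problem
(Example \ref{exa:conp}).
\end{itemize}

The fourth item contrasts with the co-context-free case, where the torsion
problem is decidable \cite{HRRT}, with quantitative bounds \cite{BBIP}. The
other items rest on the following.

\begin{itemize}
\item If the Schreier graph of a faithful action of $G$ is exhausted by a
\emph{layered} family of graphs, then $G$ is co-ET0L and has decidable torsion
problem (Proposition \ref{pro:layered}). Graph products of such groups are
co-ET0L (Theorem \ref{thm:product}).
\end{itemize}

Thus the group of Theorem \ref{thm:torsion} has no such action. The passage
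from language to graph, which \cite{CW} provides for context-free pairs, has no
counterpart leading from ET0L co-word problems to layered graphs.

The closest earlier work on graph products is that of {\sc Salo}~\cite{Sa}, who
embedded all right-angled Artin groups in the topological full group of a full
shift. For those groups, our conclusion can also be reached by combining his
embedding with the method of \S\ref{sec:examples}.

We do not obtain a classification. In particular, we do not know whether the
Heisenberg group or $BS(1,2)$ has indexed co-word problem. Nor do we settle
whether a group with indexed \emph{word} problem must be virtually free; see
\cite{Yu} for that question.

\section{Layered graphs, and the context-free case}\label{sec:layered}

Graphs are directed. Their edges are triples $(x,a,y)$, where the label $a$ is
a letter or the empty word $\ep$. We write $L_{x,y}(Y)$ for the set of labels
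of the paths from $x$ to $y$ in the graph $Y$. Groups act on the right. The
\emph{Schreier graph} of a $G$-set $\Omega$ has the edges $(x,a,x\psi(a))$,
where $x\in\Omega$ and $a\in\Si$; it need not be connected.

We build finite graphs by parallel hyperedge replacement, compare with
\cite{Kr}. Fix a finite set of \emph{types} $B$, each with a finite set $\bd B$
of \emph{ports}. A \emph{pattern} is a finite graph together with finitely many
\emph{sockets}. A socket $(B,\alpha)$ consists of a type and an arbitrary map
$\alpha$ from $\bd B$ to the vertex set.

A \emph{table} $\tau$ assigns to each type $B$ a pattern $\tau(B)$ whose vertex
set contains $\bd B$. Its other vertices are called \emph{new}. To apply $\tau$
to a pattern $P$, replace every socket $(B,\alpha)$ by a fresh copy of
$\tau(B)$, with each port $u$ attached at $\alpha(u)$. The result is denoted
$P\tau$. Types that are not mentioned in the description of a table are left
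unchanged by it.

\begin{dfn}\label{def:family}
A \emph{layered system} consists of an initial pattern $P_0$, finitely many
tables, and a regular \emph{control language} $R$ of sequences of tables. It
generates the \emph{layered family} $\Ycal$ of all graphs underlying the
patterns $P_0\tau_1\cdots\tau_n$ with $\tau_1\cdots\tau_n\in R$.

The system is \emph{pointed} if two vertices $x,y$ of $P_0$ are distinguished.
Then we set $L(\Ycal)=\bigcup_{Y\in\Ycal}L_{x,y}(Y)$.
\end{dfn}

A finite union of layered families is layered, since a first table can select
one of the systems.

\begin{pro}\label{pro:paths}
For a pointed layered system, $L(\Ycal)$ is an ET0L language.
\end{pro}

\begin{proof}
Introduce a letter $[B,u,v]$ for each type $B$ and all $u,v\in\bd B$. For a
pattern $P$, let $\widehat P$ be the finite graph obtained by adding the edges
$(\alpha(u),[B,u,v],\alpha(v))$ for every socket $(B,\alpha)$. For a table
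$\tau$, let $\sigma_\tau$ be the regular substitution that fixes the letters of
$\Si$ and sends $[B,u,v]$ to $L_{u,v}\bigl(\widehat{\tau(B)}\bigr)$.

Cut a path from $x$ to $y$ in $\widehat{P\tau}$ at its visits to the vertices
of $P$. Each piece is either an edge of $P$, or a path between two ports inside
one of the inserted copies. Conversely, such pieces can be concatenated.
Therefore
$$
L_{x,y}\bigl(\widehat{P\tau}\bigr)
=\sigma_\tau\bigl(L_{x,y}(\widehat P)\bigr)\,.
$$
Start with the substitution $S\mapsto L_{x,y}(\widehat{P_0})$ and continue
according to $R$. The resulting words over $\Si$ are precisely those of
$L(\Ycal)$.
\end{proof}

\begin{lem}\label{lem:mark}
Let $\Ycal$ be a layered family and $\Delta$ a finite alphabet. There is a
pointed system, whose initial pattern has vertex set $\{x,y\}$, that generates
precisely the following graphs: the members of $\Ycal$, with any two distinct
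vertices chosen as $x$ and $y$, and with loops labelled by all letters of
$\Delta$ added at every other vertex.
\end{lem}

\begin{proof}
By adding a first table, we may assume that $P_0$ is a single socket without
ports. For $\emptyset\ne I\subset\{x,y\}$, introduce the type $(B,I)$ with
ports $\bd B\sqcup I$. We say that it \emph{carries} the marks in $I$. The new
initial socket carries both marks.

A table $\tau$ is refined as follows. Each mark carried by a socket of type
$(B,I)$ is either handed on to one socket of $\tau(B)$, or it is
\emph{placed}: it takes the role of one new vertex of $\tau(B)$. The two marks
may not be placed at the same vertex. All remaining new vertices receive the
$\Delta$-loops.

Until it is placed, a mark is carried by exactly one socket, and the type of
that socket is determined by the refined tables used so far. Hence a finite
automaton can check that each refinement fits the types which currently carry
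marks, that both marks are eventually placed, and that the underlying sequence
of tables is in $R$. Every vertex of a member of $\Ycal$ is created exactly
once as a new vertex, so all pairs $x\ne y$ are obtained.
\end{proof}

\begin{dfn}\label{def:group}
The group $G$ is \emph{layered} if, for some $\psi$, there are a faithful
$G$-set $\Omega$ and a layered family $\Ycal$ such that
\begin{itemize}
\item[(i)] each member of $\Ycal$ embeds, as a labelled graph, in the Schreier
graph of $\Omega$, and
\item[(ii)] each finite connected subgraph of that Schreier graph embeds in a
member of $\Ycal$.
\end{itemize}
\end{dfn}

\begin{pro}\label{pro:layered}
A layered group is co-ET0L and has decidable torsion problem.
\end{pro}

\begin{proof}
Apply Lemma \ref{lem:mark} with $\Delta=\{\sharp\}$, where $\sharp$ is a new
letter, and let $L$ be the resulting ET0L language. By (i), every word of
$L\cap\Si^*$ moves some point of $\Omega$. By (ii), every word that moves a
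point belongs to $L$. Thus $L\cap\Si^*$ is the co-word problem.

Now let $g=\psi(w)$. If $(w\sharp)^nw\in L$, then there is $x\in\Omega$ with
$xg^i\ne x$ for $1\le i\le n+1$, so that $g$ has order greater than $n+1$.
Conversely, if $g$ has infinite order, then by faithfulness the sizes of its
orbits are not bounded. For every $n$ there is then $x$ such that
$x,xg,\dots,xg^{n+1}$ are distinct, and (ii) gives $(w\sharp)^nw\in L$. Hence
$g$ has finite order if and only if $L\cap(w\sharp)^*w$ is finite, which is
decidable.
\end{proof}

\begin{pro}\label{pro:cf}
Suppose that $(G,K_1),\dots,(G,K_r)$ are context-free pairs, and that $G$ acts
faithfully on the union of the sets $K_i\backslash G$. Then $G$ is layered. In
particular, $\ZZ$ and all finitely generated subgroups of $V$ are layered.
\end{pro}

\begin{proof}
Take a symmetric presentation, and let $X$ be the Schreier graph of one of the
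pairs, with root $o$. A \emph{cone} is a component $C$ of the complement of a
ball around $o$, and $\bd C$ is the set of its vertices that have a neighbour
in the ball. We also count $X$ as a cone, with $\bd X=\{o\}$. By
\cite[\S4]{CW}, there are finitely many isomorphism types of cones as labelled
graphs with boundary. Use these as types, with ports $\bd C$.

The components of $C\setminus\bd C$ are again cones. Let $\tau(C)$ be the
subgraph induced on $\bd C$ and its neighbours in $C$, with a socket of the
appropriate type on the boundary of each of those components. Starting from a
socket of type $X$ and applying $\tau$ repeatedly, we obtain the balls around
$o$. The union of these families for $i=1,\dots,r$ satisfies Definition
\ref{def:group}. The assertion on $V$ follows from \cite[Theorem A]{BDPR}.
\end{proof}

The last lemma of this section is the version for pairs of standard closure
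properties, see \cite{HRRT} and \cite[\S3]{CW}.

\begin{lem}\label{lem:transfer}
Let $H\le G$ have the semigroup presentation $\psi':\Si'\to H$. If
$L^c(G,K,\psi)$ is ET0L then so is $L^c(H,H\cap K,\psi')$. The converse holds
when $[G:H]<\infty$.
\end{lem}

\begin{proof}
Expressing the letters of $\Si'$ as words over $\Si$ exhibits the second
language as an inverse homomorphic image of the first.

For the converse, choose representatives of the right cosets of $H$, including
$1_G$, and take them in $K$ whenever the coset meets $K$. A finite transducer,
whose states are the representatives, transforms $w\in\Si^*$ into a word $w'$
and a final state $r$ with $\psi(w)=\psi'(w')\,r$. Then $\psi(w)\notin K$ if
and only if $r\notin K$ or $\psi'(w')\notin H\cap K$. Thus $L^c(G,K,\psi)$ is
the union of a regular language and a rational transduction of an ET0L
language.
\end{proof}

\section{Graph products and cube complexes}\label{sec:products}

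Let $\Gamma$ be a finite simple graph with a group $G_v$ at each vertex. The
\emph{graph product} $G$ is the quotient of the free product of the $G_v$ in
which $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. No vertex is
adjacent to itself. For a set $\Lambda$ of vertices, $G_\Lambda$ is the
subgroup generated by the $G_v$ with $v\in\Lambda$. When all $G_v$ are infinite
cyclic, $G$ is a \emph{right-angled Artin group}.

Let $\Omega_v$ be a faithful $G_v$-set for each $v$. A \emph{chain} consists of
vertices $v_1,\dots,v_m$ ($m\ge1$), where consecutive ones are distinct and
non-adjacent, and of points $x_i\ne y_i$ in $\Omega_{v_i}$. Take a separate
copy of $\Omega_{v_i}$ for each $i$, the $i$-th \emph{block}, and identify
$y_i$ with $x_{i+1}$. Only consecutive blocks meet.

Let $G_v$ act in the given way on the blocks with $v_i=v$, which are pairwise
disjoint, and trivially elsewhere. Adjacent vertex groups then act with
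disjoint supports. So the chain becomes a $G$-set. Actions of this kind go back
to Schreier's proof that free groups are residually finite; for right-angled
Artin groups compare with \cite{BKK} and \cite{Sa}.

\begin{lem}\label{lem:chain}
An element $g\in G$ lies outside $G_\Lambda$ if and only if there is a chain
with $v_1\notin\Lambda$ and $x_1g=y_m$.
\end{lem}

\begin{proof}
In any chain, $x_1$ lies only in the first block, and $x_1\ne y_m$. If
$v_1\notin\Lambda$, then $G_\Lambda$ fixes $x_1$. This proves the ``if'' part.

Let $g\notin G_\Lambda$. Choose a product $g_1\cdots g_n\in G_\Lambda\,g$ with
$g_j\in G_{u_j}$ and $n$ minimal. Then $n\ge1$, all $g_j$ are non-trivial, and
$u_1\notin\Lambda$. Set $j_1=1$. Given $j_i$, let $j_{i+1}$ be the least
$j>j_i$ for which $u_j$ is not adjacent to $u_{j_i}$. If there is none, stop
and set $m=i$. Write $v_i=u_{j_i}$.

We have $v_{i+1}\ne v_i$. Otherwise $g_{j_i}$, which commutes with all factors
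in between, could be merged with $g_{j_{i+1}}$, contrary to minimality. By
faithfulness, there is $x_i\in\Omega_{v_i}$ such that $y_i=x_ig_{j_i}$ differs
from $x_i$. This defines a chain.

If $j_i<j<j_{i+1}$, then $u_j$ is adjacent to $v_i$, and so it differs from
both $v_i$ and $v_{i+1}$. Hence $g_j$ fixes $y_i=x_{i+1}$. In the same way,
$g_j$ fixes $y_m$ when $j>j_m$. We conclude that
$x_1g=x_1g_1\cdots g_n=y_m$.
\end{proof}

\begin{thm}\label{thm:product}
If $G$ is a graph product of layered groups, then $(G,G_\Lambda)$ is co-ET0L
for every $\Lambda$. In particular, $G$ is co-ET0L.
\end{thm}

\begin{proof}
Let $\Si_v$, $\Omega_v$ and $\Ycal_v$ be as in Definition \ref{def:group}, and
let $\Si$ be the disjoint union of the $\Si_v$. Apply Lemma \ref{lem:mark} to
$\Ycal_v$ with $\Delta=\Si\setminus\Si_v$, and call the resulting pointed
system $\mathcal S_v$. We may assume that these systems have disjoint sets of
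types, and that each ends with a table deleting its remaining sockets.

Consider the following pointed graphs. Choose $v_1,\dots,v_m$ as for a chain,
with $v_1\notin\Lambda$, and choose $(Y_i,x_i,y_i)$ generated by
$\mathcal S_{v_i}$. Identify $y_i$ with $x_{i+1}$. At each of the points
$x_1,\dots,x_m,y_m$, add loops for all letters outside the alphabets
$\Si_{v_i}$ of the one or two $Y_i$ that contain it. Distinguish $x_1$ and
$y_m$. Call this family $\Ycal$.

\smallskip\noindent
\emph{Claim 1.} $\Ycal$ is generated by a pointed layered system.

\smallskip\noindent
\emph{Proof.} We build the $Y_i$ one after the other. Introduce types $T_v$
with two ports $x,y$, standing for the rest of a chain that begins with $v$.
The initial pattern is a single socket on the two distinguished vertices. A
first table turns it into $T_v$ for some $v\notin\Lambda$ and adds the loops at
$x_1$. There are two kinds of tables for $T_v$.
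\begin{itemize}
\item For $v'$ distinct from and non-adjacent to $v$: create a new vertex $z$
with loops for the letters outside $\Si_v\cup\Si_{v'}$. Put the initial pattern
of $\mathcal S_v$ on $(x,z)$ and a socket $T_{v'}$ on $(z,y)$.
\item Put the initial pattern of $\mathcal S_v$ on $(x,y)$, and add loops at
$y$ for the letters outside $\Si_v$.
\end{itemize}
Either one is followed by a control word of $\mathcal S_v$. After the first
kind we continue with a table for $T_{v'}$, and after the second kind we stop.
This control is regular.

\smallskip\noindent
\emph{Claim 2.} $L(\Ycal)$ is the co-word problem of $(G,G_\Lambda)$.

\smallskip\noindent
\emph{Proof.} By property (i), each member of $\Ycal$ embeds in the Schreier
graph of a chain with $v_1\notin\Lambda$. By Lemma \ref{lem:chain}, no word of
$L(\Ycal)$ represents an element of $G_\Lambda$.

Conversely, let $\psi(w)\notin G_\Lambda$, and take the chain provided by the
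lemma. The path with label $w$ from $x_1$ ends at $y_m$. Consider those of its
edges that lie in the $i$-th block and have labels in $\Si_{v_i}$. The path can
enter and leave the block only at $x_i$ and $y_i$, and it has to cross it. So
these edges form a finite connected graph containing $x_i$ and $y_i$. By (ii),
this graph embeds in some $Y_i\in\Ycal_{v_i}$, where we mark the images of
$x_i$ and $y_i$. All other edges of the path are among the added loops. Hence
$w\in L(\Ycal)$.

\smallskip
Proposition \ref{pro:paths} completes the proof.
\end{proof}

Together with Proposition \ref{pro:cf} and Lemma \ref{lem:transfer}, this gives
the following. We call a finitely generated group \emph{virtually special} if
it has a finite index subgroup that embeds in a right-angled Artin group.

\begin{cor}\label{cor:special}
Suppose that a finite index subgroup of $G$ embeds in a graph product of
finitely generated subgroups of $V$. Then $G$ is co-ET0L. In particular, every
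virtually special group is co-ET0L, and thus has indexed co-word problem.
\end{cor}

The virtually special groups include the finitely generated Coxeter groups
\cite{HW2}, the cubulated hyperbolic groups \cite{Ag}, and the limit groups and
one-relator groups with torsion \cite{Wi}. They also include the fundamental
groups of finite volume hyperbolic $3$-manifolds and all knot groups, see
\cite{AFW}.

We now return to pairs. Let $G$ be a hyperbolic group acting properly and
cocompactly on a CAT(0) cube complex $X$. We need three known results.

\begin{itemize}
\item[(a)] ({\sc Agol}~\cite{Ag}, {\sc Haglund and Wise}~\cite{HW1}.) All
quasiconvex subgroups of $G$ are closed in the profinite topology. Moreover,
$G$ has a torsion-free finite index subgroup $G_1$ such that the following
holds for every $H$ of finite index in $G_1$. Label the edges of $X$ by the
$H$-orbits of their suitably oriented hyperplanes. There is a right-angled
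Artin group $A$, generated by these orbits, in which combinatorial geodesics of
$X$ read geodesic words. For any vertex $o$, sending $h$ to the label of a path
from $o$ to its image under $h$ embeds $H$ in $A$.
\item[(b)] ({\sc Haglund}~\cite{Hag}, {\sc Sageev and Wise}~\cite{SW}.) Each
quasiconvex subgroup acts cocompactly on some non-empty convex subcomplex of
$X$.
\item[(c)] ({\sc Minasyan}~\cite{Mi}.) If all quasiconvex subgroups of a
hyperbolic group are closed in the profinite topology, then so are all products
of finitely many of them.
\end{itemize}

Here, and only here, $G$ acts on the left, as is customary.

\begin{thm}\label{thm:qc}
With $G$ as above, $(G,K)$ is co-ET0L for every quasiconvex subgroup $K$.
\end{thm}

\begin{proof}
Take a convex subcomplex $C$ for $K$ as in (b), and a vertex $o\in C$. Call a
hyperplane \emph{inner} if it is dual to an edge of $C$, and \emph{outer} if it
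is dual to an edge with exactly one endpoint in $C$. By convexity, no
hyperplane is both. Set
$$
D=\{g\in G: g\text{ maps some inner hyperplane to an outer one}\}
\cup\{g\in G\setminus K: go\in C\}\,.
$$
Then $1_G\notin D$.

There are finitely many $K$-orbits of inner and of outer hyperplanes. So the
first part of $D$ is a finite union of sets
$$
KgSK=K\,(gSg^{-1})\,(gKg^{-1})\,g\,,
$$
where $S$ is a hyperplane stabilizer, hence quasiconvex. The second part is a
finite union of cosets $Kg$, by properness and cocompactness. By (a) and (c),
$D$ is closed in the profinite topology. Thus there is $H$ of finite index in
$G_1$ with $H\cap D=\emptyset$. Regard $H$ as a subgroup of $A$ as in (a), and
let $\Lambda$ be the set of $H$-orbits of inner hyperplanes. We claim that
$$
H\cap K=H\cap A_\Lambda\,.
$$

If $h\in H\cap K$, then $o$ and $ho$ are joined by a path in $C$, so that
$h\in A_\Lambda$. Conversely, let $h\in H\cap A_\Lambda$. A geodesic from $o$
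to $ho$ reads a geodesic word for $h$. This word uses only letters from
$\Lambda$, because deleting all other letters defines a retraction
$A\to A_\Lambda$. If the geodesic left $C$, it would cross an outer hyperplane
lying in the $H$-orbit of an inner one. This is impossible, since
$H\cap D=\emptyset$. So $ho\in C$, and for the same reason $h\in K$.

By Theorem \ref{thm:product}, the pair $(A,A_\Lambda)$ is co-ET0L. Lemma
\ref{lem:transfer} transfers this property first to $(H,H\cap K)$ and then to
$(G,K)$.
\end{proof}

\begin{cor}\label{cor:manifold}
Let $G$ be the fundamental group of a closed hyperbolic manifold of dimension
$2$ or $3$. Then $(G,K)$ is co-ET0L for every finitely generated subgroup $K$.
\end{cor}

\begin{proof}
These groups are hyperbolic and cubulated. In dimension $2$, every finitely
generated subgroup is quasiconvex. In dimension $3$, by the tameness and
covering theorems, it is either quasiconvex or a virtual fibre; see \cite{AFW}
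for these facts. In the last case, $G$ has a finite index subgroup $H$ such
that $H\cap K$ is the kernel of a homomorphism onto $\ZZ$. The co-word problem
of $(H,H\cap K)$ is then context-free, and Lemma \ref{lem:transfer} applies.
\end{proof}

\section{An undecidable torsion problem}\label{sec:torsion}

\begin{thm}\label{thm:torsion}
For every recursively enumerable set $E$ of positive integers, there is a
solvable co-ET0L group $G=\langle a,b,t\rangle$ with the following property.
Setting $b_e=t^ebt^{-e}$, the element $ab_ea^{-1}b_e$ has finite order if and
only if $e\in E$.
\end{thm}

In view of Proposition \ref{pro:layered}, the graphs that we use for the
co-word problem cannot all be parts of Schreier graphs of $G$. They will depend
on a guessed computation, which a regular control cannot verify. We arrange
that even a wrong guess produces only non-trivial words.

We first recall the \emph{queue machines}. Such a machine has finitely many
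states and a finite alphabet $\Theta$. At each step it removes the first letter
of its queue and, depending on that letter and on its state, appends a word and
changes state. Queue machines simulate Turing machines, by cycling through the
tape. So we may fix one with a letter $1\in\Theta$ and a state \emph{stop} such
that
\begin{itemize}
\item in the state \emph{stop}, the machine appends nothing and remains there;
\item starting with the queue $1^e$, it reaches \emph{stop} if and only if
$e\in E$, and the queue does not become empty before that.
\end{itemize}

For $v\in\Theta^*$, let $T(v)$ be the concatenation of the words appended when
the finite control reads $v$ from its initial state. Let $H_e$ be the word
formed by all letters that ever enter the queue on input $1^e$, including the
input. Its length $|H_e|\ge e$ is finite if and only if $e\in E$. We have:
\begin{itemize}
\item[(Q1)] if $h$ is a proper prefix of $H_e$, then $1^eT(h)$ is a prefix of
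$H_e$ that is longer than $h$;
\item[(Q2)] if $H_e$ is finite, then $1^eT(H_ev)=H_e$ for all $v\in\Theta^*$.
\end{itemize}

Choose an odd prime $p$ and identify $\Theta$ with a subset of
$\{1,\dots,p-2\}$ containing the letter $1$. For a string of digits, set
$\val(\theta_0\cdots\theta_{n-1})=\sum_i\theta_ip^i$. Let $\bar v$ arise from
$v$ by replacing each digit $\theta$ with $p-1-\theta$. Define
$$
\mathcal M_e=\bigl\{1+\val(u)+\val(\bar v)\;:\;v\in\Theta^*,\
u\text{ a prefix of }1^eT(v)\bigr\}\,.
$$
We write $\nu$ for the $p$-adic valuation.

\begin{lem}\label{lem:valuation}
Every $m\in\mathcal M_e$ satisfies $\nu(m)\le|H_e|$. Moreover,
$p^j\in\mathcal M_e$ for every integer $j$ with $0\le j\le|H_e|$.
\end{lem}

\begin{proof}
Let $m$ come from $u$ and $v$. Write $u=cu'$ and $v=cv'$, where $c$ is the
longest common prefix. Since $1+\val(c)+\val(\bar c)=p^{|c|}$, we get
$$
m=p^{|c|}\bigl(1+\val(u')+\val(\overline{v'})\bigr)\,.
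$$
Let $\theta,\theta'$ be the first letters of $u',v'$, where they exist. Modulo
$p$, the bracket equals $\theta-\theta'$ if both exist, $1+\theta$ or
$-\theta'$ if only one exists, and $1$ otherwise. It is never $0$, so that
$\nu(m)=|c|$.

We claim that $c$ is a prefix of $H_e$. Otherwise $c$ has a prefix $h\theta$
such that $h$ is a prefix of $H_e$ and $h\theta$ is not. Now $v$ begins with
$h$, and $h\theta$ is a prefix of $1^eT(v)$. By (Q2), $h\ne H_e$. By (Q1),
$h\theta$ is then a prefix of $1^eT(h)$ and so of $H_e$, a contradiction.

For the second assertion, let $u=v$ be the prefix of $H_e$ of length $j$. This
choice is admissible by (Q1) and (Q2), and it gives $m=p^j$.
\end{proof}

\noindent
\emph{Construction of $G$.} Let $M_e=p^{|H_e|+1}$ if $e\in E$, and $M_e=0$
otherwise. On $\Omega_e=\ZZ\times\ZZ/M_e\ZZ$, define permutations by
\begin{equation}\label{eq:action}
(i,c)\,t=(i+1,c)\,,\qquad (0,c)\,a=(0,c+1)\,,\qquad (e,c)\,b=(e,-c)\,,
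\end{equation}
where $a$ and $b$ fix all other points. We call $i$ the \emph{position} of the
point $(i,c)$. Let $G$ be the group generated by $a,b,t$, acting on the
disjoint union of all $\Omega_e$, and let $\Si=\{a^{\pm1},b,t^{\pm1}\}$. Then
$G$ is a subgroup of a direct product of wreath products of dihedral groups
with $\ZZ$, and so it is solvable. Diagonal products of this kind were studied
by {\sc Brieussel and Zheng}~\cite{BZ}.

\smallskip\noindent
\emph{Construction of the graphs.} Given $e,e',m\ge1$ and $r,r'\ge0$, we define
a pointed graph in three parts. Each edge labelled $a$ or $t$ comes with a
reversed edge labelled $a^{-1}$, resp.\ $t^{-1}$.
\begin{itemize}
\item The \emph{comb} has the vertices $(i,\eta,d)$, where $-r\le i\le e+r'$,
$\eta=\pm1$ and $d\in\ZZ/pm\ZZ$. The $t$-edges increase $i$ by $1$. There are
$a$-edges from $(0,\eta,d)$ to $(0,\eta,d+\eta)$, and $b$-edges from
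$(e,\eta,d)$ to $(e,-\eta,d)$. There are $a$-loops where $i\ne0$ and $b$-loops
where $i\ne e$.
\item The \emph{ruler} is a path of $t$-edges $z_0,z_1,\dots,z_{e'}$, which
meets the comb only in $z_0=(0,1,0)$. It has $a$-loops at $z_i$ for
$1\le i\le e'$, and $b$-loops at $z_i$ for $1\le i<e'$.
\item There are two further vertices $x,y$. An $\ep$-edge leads from $x$ to
$z_{e'}$, and $\ep$-edges lead from the vertices $(e,\eta,lm)$,
$l=1,\dots,p-1$, to $y$.
\end{itemize}
Let $\Ycal$ be the family of all these graphs with $m\in\mathcal M_{e'}$. Note
that we do not require $e=e'$.

\begin{lem}\label{lem:comb}
The language $L(\Ycal)$ is ET0L.
\end{lem}

\begin{proof}
A \emph{slice} is a copy of the set $\{\pm1\}\times\ZZ/p\ZZ$. For $0\le k<m$,
the vertices $(i,\eta,k+lm)$ form a slice $S_{i,k}$, indexed by $(\eta,l)$. The
$a$-edges at position $0$ join $S_{0,k}$ to $S_{0,k+1}$ in a way that does not
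depend on $k$, if $S_{0,m}$ is read as $S_{0,0}$ with $l$ shifted by $1$.

A \emph{cell} is a socket whose ports form a left and a right slice. We use
cells of four types $Z',Z,U,W$, where $Z'$ has $y$ as an additional port. The
initial pattern contains $x$, $y$ and a row of cells $Z'UW$. The left slice of
$Z'$ is $S_{0,0}$, and the right slice of $W$ is attached to $S_{0,0}$ with the
above shift. There is one more socket, on $z_0$ and $x$, for the ruler. A table
$\rho$ extends the ruler by one step and moves that socket to its new end.

A rule that replaces a letter by a word defines a table: it replaces each cell
of that type by a row of cells, with new slices in between. If the word is
empty, we join corresponding ports by $\ep$-edges in both directions. For path
labels, this has the same effect as identifying the two slices. For
$\theta\in\Theta$, we use the tables
$$
\alpha_\theta:\;U\mapsto Z^{\theta}U^p\,,\qquad
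\beta_\theta:\;W\mapsto Z^{p-1-\theta}W^p\,,\qquad
\omega:\;U\mapsto\ep\,,\qquad \omega':\;W\mapsto\ep\,.
$$

The control begins with $(\rho\,\alpha_1)^{e'}$. Then it guesses a word $v$,
letter by letter, while following the finite control of the queue machine. For
each letter $\theta$ it applies $\beta_\theta$, followed by the $\alpha$-tables
that spell the appended word. It inserts $\omega$ once, at an arbitrary place,
and ends with $\omega'$. This is a regular condition.

After $n$ effective $\alpha$-tables there are $p^n$ cells $U$, so that the next
$\alpha_\theta$ creates $\theta p^n$ cells $Z$. The $\beta$-tables behave in
the same way. Hence we arrive at the row $Z'Z^{m-1}$ with
$m=1+\val(u)+\val(\bar v)$, where $u$ is the prefix of $1^{e'}T(v)$ that was
spelled before $\omega$. The possible values of $m$ are exactly the elements of
$\mathcal M_{e'}$.

The next table adds the $\ep$-edge from $x$, replaces each cell by its
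$a$-edges, and puts $b$-loops and two sockets on the cell's left slice. These
sockets grow the teeth of the comb in the negative and in the positive
direction, one slice at a time and simultaneously for all $k$. We add $r$
ordinary slices in the negative direction. In the positive direction we add
$e-1$ ordinary slices, then one slice in which $b$ changes $\eta$, then $r'$
ordinary slices. The positive socket descending from $Z'$ keeps the port $y$,
and supplies the $\ep$-edges to $y$ together with the special slice. As
$r,e,r'$ are arbitrary, the control is regular, and Proposition
\ref{pro:paths} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
On $\Omega_f$, the involution $b_e$ negates the second coordinate at position
$f-e$. If $f\ne e$, it commutes with $a$, so that $ab_ea^{-1}b_e$ acts
trivially on $\Omega_f$. On $\Omega_e$, that element sends $(0,c)$ to $(0,c+2)$
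and fixes all other points. So it has finite order if and only if $M_e\ne0$,
that is, $e\in E$.

It remains to show that $G$ is co-ET0L. The \emph{height} of a letter in a word
is the exponent sum of $t$ in the preceding prefix. Call $w$ \emph{balanced} if
its $t$-exponent sum is $0$ and, at each height, the $a$-exponent sum is $0$
and the number of letters $b$ is even. The set $N$ of unbalanced words is the
co-word problem of $(\ZZ\times\ZZ/2\ZZ)\wr\ZZ$. It is context-free by
\cite{HRRT}.

\smallskip\noindent
\emph{Claim 1.} Every $w\in N$ is non-trivial in $G$.

\smallskip\noindent
\emph{Proof.} This is clear if the $t$-exponent sum is non-zero. Otherwise,
take $e>2|w|$. Then $M_e=0$ or $M_e>2|w|$, and no trajectory of $w$ in
$\Omega_e$ visits both positions $0$ and $e$. If the $a$-exponent sum at height
$h$ is non-zero, then $w$ moves $(-h,0)$. If the number of letters $b$ at
height $h$ is odd, then $w$ moves $(e-h,1)$.

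\smallskip\noindent
\emph{Claim 2.} Every $w\in L(\Ycal)$ is non-trivial in $G$.

\smallskip\noindent
\emph{Proof.} Let $w$ label a path from $x$ to $y$ in the graph with parameters
$e,e',m$. Assign position $i$ to $z_i$ and to $(i,\eta,d)$. Within comb and
ruler, the letters $t^{\pm1}$ change the position by $\pm1$, and the others
preserve it. So $w$ has $t$-exponent sum $e-e'$, and we are done if $e\ne e'$.

Let $e=e'$. The assignments $z_i\mapsto(i,0)$ and
$(i,\eta,d)\mapsto(i,\eta d)$ map comb and ruler homomorphically to the graph
of the permutations \eqref{eq:action} of $\ZZ\times\ZZ/pm\ZZ$. Let the same
formulas act on $\ZZ\times\ZZ$, and write $(e,0)\,w=(e,\lambda)$ there. Then
$\lambda\equiv\pm lm\pmod{pm}$ for some $l\in\{1,\dots,p-1\}$. By Lemma
\ref{lem:valuation},
$$
\nu(\lambda)=\nu(m)\le|H_e|\,.
$$
Thus $\lambda$ is non-zero in $\ZZ/M_e\ZZ$, and $w$ moves a point of
$\Omega_e$.

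\smallskip\noindent
\emph{Claim 3.} If $w$ is balanced and non-trivial in $G$, then some cyclic
permutation of $w$ belongs to $L(\Ycal)$.

\smallskip\noindent
\emph{Proof.} Suppose that $w$ moves a point of $\Omega_e$ at position $i$.
Starting from $i$, an even number of letters $b$ is read at position $e$. So
$w$ acts over $i$ by a translation $c\mapsto c+\lambda$, where the integer
$\lambda$ is computed in $\ZZ\times\ZZ$ and is non-zero modulo $M_e$. In
particular, $j=\nu(\lambda)$ is finite and at most $|H_e|$.

The closed trajectory of positions visits $0$, since $\lambda\ne0$. It also
visits $e$: otherwise $\lambda$ would be the $a$-exponent sum at one height,
which is $0$. Hence $w$ has a cyclic permutation $\tilde w$ whose trajectory
starts at $e$, leaves it with the first letter, and reaches $0$ before
returning to $e$. As a conjugate of $w$, it acts over $e$ by the translation
by $\pm\lambda$.

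Take $e'=e$, $r=r'=|w|$ and $m=p^j$, which is in $\mathcal M_e$ by Lemma
\ref{lem:valuation}. Starting from $x$, read $\tilde w$ along the ruler until
the first visit to $z_0$, and from then on in the comb. We end at a vertex
$(e,\eta,d)$ with $d\equiv\pm\lambda\pmod{p^{j+1}}$. So $d=lm$ with
$1\le l\le p-1$, and an $\ep$-edge leads to $y$.

\smallskip
By the three claims, the co-word problem of $G$ is the union of $N$ and the set
of cyclic permutations of the words in $L(\Ycal)$. By Lemma \ref{lem:comb} and
\cite{BCEZ}, it is ET0L.
\end{proof}

Decidability of the torsion problem passes to finitely generated subgroups.
Taking $E$ non-recursive and using Proposition \ref{pro:layered}, we obtain the
following.

\begin{cor}\label{cor:notlayered}
There is a solvable co-ET0L group with undecidable torsion problem. It embeds
neither in a layered group nor in a co-context-free group.
\end{cor}

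\section{Strips and further examples}\label{sec:examples}

Fix a finite set $F$. A \emph{tile} is a labelled graph on two copies of $F$,
its left and right slices. A two-sided sequence of tiles defines a
\emph{strip}, a graph on $\ZZ\times F$, by gluing each right slice to the next
left slice.

\begin{lem}\label{lem:strip}
Suppose that the Schreier graph of a faithful $G$-set is either
\begin{itemize}
\item[(1)] the disjoint union of all strips over a finite set of tiles, or
\item[(2)] a strip whose sequence of tiles lies in the subshift of a primitive
substitution $\mu$.
\end{itemize}
Then $G$ is layered, and hence co-ET0L.
\end{lem}

\begin{proof}
In case (1), use one socket whose ports form a slice, and for each tile a table
that appends this tile. This generates all finite rows of tiles. In case (2),
use one type of cell for each tile, as in the proof of Lemma \ref{lem:comb}.
Start with one cell, apply the table defined by $\mu$ any number of times, and
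finally replace the cells by their tiles. By primitivity, each row obtained
occurs in the given sequence, and each finite part of the sequence occurs in
such a row.
\end{proof}

\begin{exa}\label{exa:simple}
Let $G$ be the commutator subgroup of the topological full group of the
Thue--Morse subshift, which is defined by $\mu(0)=01$ and $\mu(1)=10$. This
group is infinite, simple and finitely generated by {\sc Matui}~\cite{Ma}, and
amenable by {\sc Juschenko and Monod}~\cite{JM}.

It acts faithfully on the orbit of any sequence $\xi$ of the subshift, and we
identify this orbit with $\ZZ$. There is $R$ such that each generator moves $n$
by an amount which is at most $R$ in absolute value and is determined by
$\xi_{n-R}\cdots\xi_{n+R}$. Choose $k$ with $2^k>R$. Up to a shift,
$\xi=\mu^k(\zeta)$ with $\zeta$ in the subshift. Use the blocks
$\mu^k(\zeta_j)$ as slices.

The edges within the $j$-th slice, and those between it and the next one, form
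a tile that is determined by $\zeta_{j-1}\zeta_j\zeta_{j+1}\zeta_{j+2}$. We
index the tiles by these words. Their sequence again lies in the subshift of a
primitive substitution \cite[Ch.~5]{Qu}. By Lemma \ref{lem:strip}, $G$ is
co-ET0L.
\end{exa}

Indexed languages belong to NP \cite{Ro}, so the word problem of a co-ET0L
group is in coNP. Our last example shows that this bound is attained.

\begin{exa}\label{exa:conp}
For each $\xi\in\{0,1\}^{\ZZ}$, take a copy of $\ZZ\times\{1,\dots,5\}$. Let
$t$ shift the first coordinate. For $\pi$ in the symmetric group $S_5$, let
$a_\pi$ act as $\pi$ on the slices $i$ with $\xi_i=0$, and let $b_\pi$ act as
$\pi$ on those with $\xi_i=1$; they fix all other slices. The group $G$
generated by these permutations is co-ET0L by case (1) of Lemma
\ref{lem:strip}.

The word $t^ia_\pi b_{\pi'}t^{-i}$ acts on slice $j$ as $\pi$ or $\pi'$,
according to the value of $\xi_{j+i}$. It is thus an instruction of a branching
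program of width $5$. By the theorem of {\sc Barrington}~\cite{Ba}, given a
formula $\Phi(x_1,\dots,x_n)$ in conjunctive normal form, one can compute in
polynomial time a product of such words that acts on slice $j$ as a $5$-cycle
when $\Phi(\xi_{j+1},\dots,\xi_{j+n})$ holds, and trivially otherwise. This
product is non-trivial in $G$ if and only if $\Phi$ is satisfiable. Hence the
word problem of $G$ is coNP-complete.
\end{exa}

\end{document}
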